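\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ecd}{\operatorname{ecd}}
\newcommand{\trunc}[2]{\langle #1\rangle_{#2}}

\title{A short proof of the equitable colorability defect bound\\
for general Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abyazi Sani and Alishahi [{\it European Journal of Combinatorics}, 2018]
showed that, for a prime $p$, every proper coloring of an $\bs$-disjoint
Kneser hypergraph $\KG^p_{\bs}(\HH)$ has a colorful complete $p$-partite
subhypergraph whose size is the equitable colorability defect of $\HH$.
From this they derived a lower bound for the chromatic number of
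$\KG^r_{\bs}(\HH)$, for composite $r$ as well. We give short proofs of
both theorems. Adding two dummy vertices removes equitability from the
problem, and what remains follows from Dold's theorem by bounding the
length of a chain in a poset. The first dummy vertex also shows that the
chromatic bound for arbitrary hypergraphs follows from its special case
for complete uniform hypergraphs.
\end{abstract}

\section{Introduction and Main Results}

Write $[n]=\{1,\ldots,n\}$. A \emph{hypergraph} $\HH$ consists of a finite
set $V(\HH)$ of vertices and a family $E(\HH)$ of nonempty sets of
vertices, called edges. A set of vertices is \emph{independent} if it
contains no edge. For $r\geq 2$, the members of $E(\HH)$ are the vertices
of the \emph{general Kneser hypergraph} $\KG^r(\HH)$, in which $r$ of them
form an edge when they are pairwise disjoint.

For a complete uniform hypergraph $\HH$, the chromatic number of
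$\KG^r(\HH)$ was found by Lov\'asz~\cite{Lov} when $r=2$, and by Alon,
Frankl, and Lov\'asz~\cite{AFL} in general. Dol'nikov~\cite{Dol} and
K\v{r}\'{\i}\v{z}~\cite{Kriz} extended the lower bounds to every $\HH$ by
proving $\chi(\KG^r(\HH))\geq \cd^r(\HH)/(r-1)$. Here the
\emph{colorability defect} $\cd^r(\HH)$ is the least number of vertices
left uncovered by $r$ disjoint independent sets. If the sizes of these
sets may differ by at most one, we get the \emph{equitable colorability
defect} $\ecd^r(\HH)\geq\cd^r(\HH)$. Abyazi Sani and Alishahi introduced
this parameter and proved the following.

\begin{theorem}[\cite{AA}]\label{thm:plain}
Every hypergraph $\HH$ satisfies
$\chi(\KG^r(\HH))\geq\lceil \ecd^r(\HH)/(r-1)\rceil$ for all $r\geq 2$.
\end{theorem}

Their full results are set in the weighted framework of Sarkaria~\cite{Sar}
and Ziegler~\cite{Zie}. Give each vertex $i$ an integer \emph{weight}
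$s_i\geq 0$. Let $\bs=(s_i)$, and let $\bar n=\sum_i s_i$ be the
\emph{total weight}. A tuple of sets of vertices is \emph{$\bs$-disjoint}
if each vertex $i$ lies in at most $s_i$ of its entries. It is
\emph{equitable} if the sizes of its entries differ by at most one. The
hypergraph $\KG^r_{\bs}(\HH)$ has vertex set $E(\HH)$, and its edges are
the $\bs$-disjoint $r$-tuples of members of $E(\HH)$, with order ignored
and repetitions allowed. A coloring of $E(\HH)$ is \emph{proper} if none
of these tuples is monochromatic. Finally,
\[
\ecd^r_{\bs}(\HH)=\bar n-\max\sum_{j=1}^r|N_j|,
\]
where $(N_1,\ldots,N_r)$ ranges over the equitable $\bs$-disjoint tuples
of independent sets. When all weights are $1$, these notions reduce to
$\KG^r(\HH)$ and $\ecd^r(\HH)$.

Simonyi and Tardos~\cite{ST} strengthened Dol'nikov's inequality by
finding a multicolored complete bipartite subgraph in every proper
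coloring. Meunier~\cite{Meu} obtained an analogue for $\KG^p(\HH)$ with
$p$ prime. The main theorem of~\cite{AA} improves his result as follows.

\begin{theorem}[\cite{AA}]\label{thm:colorful}
Let $p$ be a prime and let $\HH$ be a hypergraph with weights
$0\leq s_i<p$. For every proper coloring of $\KG^p_{\bs}(\HH)$, there are
$V_1,\ldots,V_p\subseteq E(\HH)$ such that
\begin{itemize}
\item $|V_1|+\cdots+|V_p|=\ecd^p_{\bs}(\HH)$,
\item $(e_1,\ldots,e_p)$ is $\bs$-disjoint whenever $e_j\in V_j$ for all $j$,
\item $(V_1,\ldots,V_p)$ is equitable, and
\item no two members of the same $V_j$ have the same color.
\end{itemize}
\end{theorem}

When all weights are $1$, the parts $V_j$ that we construct are pairwise
disjoint. For larger weights they may overlap, here and in the proof
in~\cite{AA}, and this cannot be avoided. For instance, let $p\geq3$, let
the edges of $\HH$ be the singletons of $[n]$, and let all weights be
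$p-1$. Then $\ecd^p_{\bs}(\HH)=(p-1)n$ exceeds $|E(\HH)|$.

The second main result of~\cite{AA} contains Theorem~\ref{thm:plain}.

\begin{theorem}\label{thm:chromatic}
Let $r\geq 2$ and let $\HH$ be a hypergraph with weights $0\leq s_i<r$.
Then
\[
\chi(\KG^r_{\bs}(\HH))\geq
\left\lceil\frac{\ecd^r_{\bs}(\HH)}{r-1}\right\rceil .
\]
\end{theorem}

In~\cite{AA}, this is proved for weights smaller than the largest prime
factor of $r$. Our argument does not need that restriction. For complete
uniform hypergraphs it was relaxed by Aslam et al.~\cite{ACCFS} and
removed by Azarpendar and Jafari~\cite{AJ1}, who later gave bounds in terms
of the equitable defect for related hypergraphs~\cite{AJ2}. What we offer
as new is the proof of Theorems~\ref{thm:colorful}
and~\ref{thm:chromatic}. It uses no outside result other than Dold's
theorem for the complex $Z_p^{*N}$.

\medskip
\noindent{\bf Plan.}
Section~\ref{sec:proofs} sets up two tools and then proves
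Theorems~\ref{thm:colorful} and~\ref{thm:chromatic}, in that order.
Section~\ref{sec:compare} compares the argument with earlier ones and
records the ideas borrowed from them.

\section{Proofs of the main results}\label{sec:proofs}

From now on, the word \emph{edge} refers to the ground hypergraph. When
weighted vertices are added to it, we keep the letter $\bs$ for the
extended vector of weights.

\subsection{Basic Tools}

Let $p$ be a prime. The cyclic group $Z_p$ acts on $p$-tuples by shifting
their entries, and the fixed points are the constant tuples. For a finite
nonempty set $T$, let $P(T)$ consist of the tuples $(X_1,\ldots,X_p)$ of
pairwise disjoint subsets of $T$, not all empty, ordered by entrywise
inclusion.

Dold's theorem~\cite{Dold} (see also~\cite[Section~6.2]{MatBook}) says
that if an $m$-connected $Z_p$-space has a continuous equivariant map to a
finite free simplicial $Z_p$-complex, then that complex has dimension
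greater than $m$. We use its standard translation to posets.

\begin{lemma}[Dold]\label{lem:dold}
Let $Z_p$ act on a finite poset $Q$ by automorphisms, with no fixed point.
If there is an order-preserving equivariant map $P(T)\to Q$, then $Q$ has
a chain with $|T|$ elements.
\end{lemma}

\begin{proof}
The poset $P(T)$ is the face poset of the join $Z_p^{*|T|}$, which is
$(|T|-2)$-connected. The order complex of $Q$ is free, since an
automorphism that maps a chain to itself fixes its least element, and
every nonidentity element generates $Z_p$. Apply Dold's theorem to the
induced map of order complexes.
\end{proof}

The next lemma is the only place where equitable families of independent
sets have to be handled.

\begin{lemma}\label{lem:pad}
Let $r\geq2$ and $d=\ecd^r_{\bs}(\HH)$. One can choose $k\geq1$ and add to
$\HH$ an isolated vertex of weight less than $r$ so that the resulting
hypergraph has total weight $rk+d-1$ and has no $\bs$-disjoint $r$-tuple
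of independent $k$-sets.
\end{lemma}

\begin{proof}
Put $\ell=\bar n-d$, and write $\ell+1=rk-\alpha$ with $0\leq\alpha<r$.
Add an isolated vertex $u$ of weight $\alpha$. The total weight becomes
$\ell+d+\alpha=rk+d-1$. Suppose there were an $\bs$-disjoint $r$-tuple of
independent $k$-sets. Deleting $u$ would leave an $\bs$-disjoint tuple of
independent sets of $\HH$, each of size $k$ or $k-1$, with total size at
least $rk-\alpha=\ell+1$. This contradicts the definition of $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:colorful}}

We first prove a version in which all parts are asked to reach the same
size.

\begin{lemma}\label{lem:main}
Let $p$ be a prime and $k,h\geq1$. Let $\HH$ be a hypergraph with weights
$0\leq s_i<p$ and total weight $\bar n\geq pk+ph-1$. For every proper
coloring of $\KG^p_{\bs}(\HH)$, there is an $\bs$-disjoint tuple
$(A_1,\ldots,A_p)$ such that either
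\begin{itemize}
\item[\rm(a)] every $A_j$ is independent and has at least $k$ elements, or
\item[\rm(b)] every $A_j$ contains $h$ edges of distinct colors.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\top$ be a symbol lying above all sets in the inclusion order. For
$m\geq1$, the \emph{truncation} $\trunc{S}{m}$ of a set $S$ is $S$ itself
if $|S|<m$, and is $\top$ otherwise. For a finite set $Y$, let $Q_m(Y)$ be
the poset of \emph{nonconstant} tuples
$(\trunc{S_1}{m},\ldots,\trunc{S_p}{m})$ with $S_j\subseteq Y$, ordered
entrywise. Count $\top$ as having size $m$. The total size of a tuple
increases strictly along a chain, and only constant tuples have total size
$0$ or $pm$. Hence a chain in $Q_m(Y)$ has at most $pm-1$ elements.

Let $C$ be the set of colors used. Form a poset $Q$ from disjoint copies
of $Q_k(V(\HH))$ and $Q_h(C)$ by placing all of the first below all of the
second. Then $Z_p$ acts on $Q$ with no fixed point, and every chain in $Q$
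has at most $pk+ph-2<\bar n$ elements.

Let $T$ consist of $s_i$ copies of each vertex $i$, so that $|T|=\bar n$.
For $X\in P(T)$, let $A_j$ be the set of vertices that have a copy in
$X_j$, and let $C_j$ be the set of colors of the edges contained in $A_j$.
The tuple $(A_1,\ldots,A_p)$ is $\bs$-disjoint. So no vertex lies in all
the $A_j$, because $s_i<p$, and no color lies in all the $C_j$, because
the coloring is proper. Define
\[
\varphi(X)=
\begin{cases}
(\trunc{A_1}{k},\ldots,\trunc{A_p}{k})&\text{if all the $C_j$ are empty},\\
(\trunc{C_1}{h},\ldots,\trunc{C_p}{h})&\text{otherwise}.
\end{cases}
\]
If $\varphi(X)=(\top,\ldots,\top)$ for some $X$, then (a) or (b) holds.
Suppose this never happens. In each line of the definition, the $p$ sets
being truncated are not all empty and have no common element, so they are
not all equal. Thus $\varphi(X)$ is never constant, and $\varphi$ maps
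$P(T)$ to $Q$, the first line going to the lower half and the second to
the upper half. This map commutes with shifts. It preserves order, because
the $A_j$ and $C_j$ grow with $X$ and truncation preserves order. This
contradicts Lemma~\ref{lem:dold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorful}]
Let $d=\ecd^p_{\bs}(\HH)$. We may assume $d\geq1$, and we write
$d=ph-\beta$ with $0\leq\beta<p$. Apply Lemma~\ref{lem:pad} with $r=p$.
Then add one more vertex $v$, of weight $\beta$, together with the edge
$\{v\}$, and give this edge a new color. The coloring is still proper
because $\beta<p$, and the total weight is now
\[
pk+d-1+\beta=pk+ph-1.
\]
No independent set contains $v$, so Lemma~\ref{lem:pad} rules out
alternative~(a) of Lemma~\ref{lem:main}. Hence there is an $\bs$-disjoint
tuple $(A_1,\ldots,A_p)$ and, for each $j$, a family $V_j$ of $h$
differently colored edges inside $A_j$.

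At most $\beta$ of these families contain $\{v\}$. Delete $\{v\}$ from
them, and delete one arbitrary edge from enough other families that
exactly $\beta$ families lose an edge. Now each $V_j$ is a subset of
$E(\HH)$ of size $h$ or $h-1$, and the sizes sum to $ph-\beta=d$. Any
choice of $e_j\in V_j$ is $\bs$-disjoint because $e_j\subseteq A_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chromatic}}

By Lemma~\ref{lem:pad}, it will be enough to treat colorings of all
$k$-sets. The statement needed is a theorem of Azarpendar and
Jafari~\cite{AJ1}. We deduce it from Theorem~\ref{thm:colorful} by the
induction of~\cite{AFL,ACCFS}. Weights equal to $r$ are allowed for the
sake of that induction.

\begin{lemma}\label{lem:complete}
Let $r\geq2$ and $k,t\geq0$. Let $V$ be a finite set with weights
$0\leq s_i\leq r$ and total weight $\bar n\geq rk+(r-1)t$. Every coloring
$c$ of the $k$-subsets of $V$ with at most $t+1$ colors has a
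monochromatic $\bs$-disjoint $r$-tuple.
\end{lemma}

\begin{proof}
We use induction on $r$, and for fixed $r$ on $k$. For $k=0$, take $r$
empty sets. Let $k\geq1$. If some $s_i$ equals $r$, apply the induction
hypothesis to the coloring $B\mapsto c(B\cup\{i\})$ of the $(k-1)$-subsets
of $V\setminus\{i\}$, and add $i$ to each of the $r$ sets found. So assume
that all weights are less than $r$.

Suppose $r$ is prime and the conclusion fails. Then $c$ is a proper
coloring for the complete $k$-uniform hypergraph on $V$. Its independent
sets have at most $k-1$ elements, so its equitable defect is at least
$\bar n-r(k-1)>(r-1)(t+1)$. Some color therefore occurs in all $r$ parts
given by Theorem~\ref{thm:colorful}, which contradicts properness.

Now let $r=ab$ with $a,b\geq2$, and put $k'=bk+(b-1)t$. Write
$s_i=s'_{i,1}+\cdots+s'_{i,b}$ with $0\leq s'_{i,j}\leq a$. This gives
weights $\bs'$ on $V\times[b]$, with total
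\[
\bar n\geq rk+(r-1)t=ak'+(a-1)t.
\]
Each $k'$-subset $B$ of $V\times[b]$ defines weights
$s^B_i=|B\cap(\{i\}\times[b])|\leq b$ on $V$, with total $k'$. By the
lemma for $b$, there is a monochromatic $\bs^B$-disjoint $b$-tuple of
$k$-subsets of $V$. Fix one, and give its color to $B$. By the lemma for
$a$, there is a monochromatic $\bs'$-disjoint tuple $(B_1,\ldots,B_a)$.
Together, the $b$-tuples fixed for $B_1,\ldots,B_a$ form a monochromatic
$r$-tuple of $k$-sets. A vertex $i$ lies in at most
$\sum_{q=1}^a s_i^{B_q}\leq\sum_{j=1}^b s'_{i,j}=s_i$ of them, as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
Take a proper coloring of $\KG^r_{\bs}(\HH)$ with $t$ colors, let
$d=\ecd^r_{\bs}(\HH)$, and apply Lemma~\ref{lem:pad}. In the enlarged
hypergraph, give all independent $k$-sets one new color, and give every
other $k$-set the color of some edge inside it. There is no monochromatic
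$\bs$-disjoint $r$-tuple of $k$-sets: Lemma~\ref{lem:pad} excludes the new
color, and properness excludes the old ones. By Lemma~\ref{lem:complete},
the total weight satisfies $rk+d-1<rk+(r-1)t$. Hence $d\leq(r-1)t$.
\end{proof}

\section{Comparing the present proof with earlier proofs}\label{sec:compare}

The closest earlier argument is the original one~\cite{AA}. It ranks a
tuple of sets by the largest total size of an equitable tuple inside it, a
function taken from~\cite{Ali}. The same ranking underlies the later
proofs of related results in~\cite{AAT,AJ2}. The short proofs of
K\v{r}\'{\i}\v{z}'s inequality by Matou\v{s}ek~\cite{Mat} and
Haviv~\cite{Hav} concern the ordinary defect, and do not address the
colorful theorem. The present proof is simpler than that of~\cite{AA} in
three respects.

\begin{itemize}
\item The ranking in~\cite{AA} couples the $p$ entries through the size of
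the smallest one. The labeling built on it has four cases and three sign
functions, and a case analysis shows that it is simplicial. After our two
dummy vertices are added, the thresholds $k$ and $h$ are fixed in advance
and each entry is truncated on its own. Monotonicity is then immediate,
and the ranking, the signs, and the case analysis are not needed.

\item The $\bs$-disjoint joins used in~\cite{AA}, and the computation of
their connectivity, do not appear. The only complex whose connectivity we
use is $Z_p^{*\bar n}$.

\item For composite $r$, the proof in~\cite{AA} introduces an auxiliary
hypergraph and proves an inequality between equitable defects, which
requires merging several equitable families into one. Our induction
involves only $k$-sets, and arbitrary hypergraphs enter once, in the last
paragraph of the proof.
\end{itemize}

Several ingredients are borrowed. Labeling first by size and then by color
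is the scheme of Ziegler~\cite{Zie} and Meunier~\cite{Meu}. Testing each
part against a fixed size is in the spirit of the constraint method of
Blagojevi\'c, Frick, and Ziegler~\cite{BFZ}. Extra ground elements are
used to adjust divisibility in~\cite{Zie} and~\cite{ACCFS}. Replacing a
vertex by $s_i$ copies, and splitting its weight into blocks for composite
$r$, come from~\cite[Lemmas~3.1 and~3.2]{ACCFS}, and the removal of
vertices of weight $r$ appears in~\cite{AJ1}. We have not seen elsewhere
the use of two \emph{weighted} dummy vertices to dispose of equitability,
or the resulting proof through Lemma~\ref{lem:main}.

\end{document}
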